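\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}

\begin{document}
\title{Isoperimetric Tubes in Boxes\\ of Dimension Four and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Isoperimetric minimizers in a low-dimensional box are expected to be tubular neighborhoods of faces. This was recently proved in dimension three. We obtain sharp results in higher dimensions.

In every four-dimensional box, the unit cube included, balls about a corner are minimizing in exactly the conjectured range. The conjecture holds at all volumes in a four-dimensional box whose shortest side is small enough relative to the others. It also holds at all volumes in a box of dimension $n\le8$ whose sides $L_1\ge\dots\ge L_n$ satisfy $L_{i+1}\le L_i/3$ for $i\ge2$. Finally, in $[0,1]^2\times[0,\beta]^{n-2}$ with $\beta\le1/2$, cylinders give way to planes at relative volume exactly $1/\pi$, in every dimension. We do not settle the remaining volumes of the unit four-cube.
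\end{abstract}

\section{Introduction}

Let $Q=\prod_{i=1}^n[0,L_i]$, where $L_1\ge\dots\ge L_n>0$. We write $|E|$ for the volume of $E\subset Q$ and $P(E)$ for its perimeter in the interior of $Q$. The isoperimetric profile is $\I_Q(v):=\inf\{P(E)\,;\,|E|=v\}$, and a set attaining it is called minimizing. By reflection, all of our results apply equally to rectangular flat tori \cite[Remark 2.4]{Mi}.

The natural candidates are the tubes
\[
T_k(r):=\{x\in Q\;;\;x_1^2+\dots+x_k^2\le r^2\},\qquad r\le \min(L_1,\dots,L_k).
\]
Let $\omega_k$ be the volume of the unit ball in $\R^k$. A ball of volume $v$ about the corner of $\R_+^k$ has perimeter $B_k(v):=\frac k2\omega_k^{1/k}v^{1-1/k}$. Set $r_1^+:=\frac12$ and
\[
r_{k+1}^+:=\frac{2\omega_k}{\omega_{k+1}}\Big(\frac k{k+1}\Big)^k,\qquad r_k^-:=\frac k{k+1}\,r_{k+1}^+ .
\]
Thus $r_1^-=\frac1\pi$, $r_2^+=\frac2\pi$, $r_2^-=\frac49$, $r_3^+=\frac23$, $r_3^-=\frac{27}{16\pi}$ and $r_4^+=\frac9{4\pi}$. The tubes $T_k(r_k^-L_{k+1})$ and $T_{k+1}(r_{k+1}^+L_{k+1})$ have equal volumes and equal perimeters. The following statement therefore covers all relative volumes in $(0,\frac12]$, and its ranges cannot be enlarged there. It is the version for boxes of \cite[Conjectures 1.1 and 1.5]{Mi}.

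\begin{conjecture}\label{conj}
Let $n\le 9$ and $L_{n+1}:=0$. For $1\le k\le n$, the tube $T_k(r)$ is minimizing for all $r\in J_k:=[r_k^-L_{k+1},\,r_k^+L_k]$.
\end{conjecture}

For $[0,1]^2\times[0,\beta]$, Milman \cite[Theorem 1.2]{Mi} proved this on explicit ranges. These include the whole range of balls if $\beta\le0.919431$, but always omit an interval about the relative volume $1/\pi$. He also showed that tubes are not always minimizing in cubes of dimension $n\ge10$ \cite[Theorem 1.6]{Mi}. The three-dimensional cube has since been settled by OpenAI \cite{OAI} and by Deng--Li--Liu \cite{DLL}, who also treat non-cubical boxes.

Less is known when $n\ge4$. Small balls are minimizing \cite{MJ}, and so are slabs of volume close to $1/2$ in a cube \cite{AFM,Gl}. Yu \cite{Yu} obtained the dimension-free range $|v-\frac12|\le0.0144$ for the latter. For products with a Euclidean factor, see Pedrosa--Ritor\'e \cite{PR} and Ritor\'e--Vernadakis \cite{RV}. We know of no box of dimension $4\le n\le8$ in which one of the conjectured transitions had been established.

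\subsection{The main idea}

Milman bounds the perimeter of each section of $E$ by the isoperimetric profile of the base. As he explains, this loses information, because the sections are nested whereas the minimizers of the base are not. We compensate for the loss in two ways.

In the four-cube we use the flux identity for hypersurfaces of constant mean curvature \cite{KKS}, which is also basic to \cite{OAI,DLL}. Those papers rely on genus bounds and the Gauss--Bonnet theorem, for which we have no counterpart. We show instead that a minimizer cannot cross the cube in two directions: a thick neck costs too much area, and a thin neck forces too much volume.

When some sides are short, we replace all of them by one Gaussian factor. We then show that each \emph{nested} family of sections lies above a single rescaled Gaussian profile, to which Bobkov's inequality applies. The slope of this profile may depend on the family, and this is what gives sharp results at the corners of the isoperimetric profile. A different quantitative use of nested sections appears in \cite{OAI}.

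\subsection{Four-dimensional boxes}

\begin{theorem}\label{thm:four}
In every four-dimensional box, $T_4(r)$ is minimizing for all $r\in J_4$, and $T_3(r)$ is minimizing for all $r\in[r_3^-L_4,r_3^-L_3]$.
\end{theorem}

In particular, let $\tau:=\frac{6561}{8192\pi^2}\simeq0.0811$ and $\beta\in(0,1]$. In $[0,1]^3\times[0,\beta]$, balls are minimizing for relative volumes in $(0,\tau\beta^3]$, and cylinders about the short edge for relative volumes in $[\tau\beta^3,\tau]$.

\begin{theorem}\label{thm:thin}
There is an absolute constant $\beta_0>0$ with the following property. If $n\ge4$ and $L_4\le\beta_0L_3$, then $T_1$ and $T_2$ are minimizing on all of $J_1$ and $J_2$, and $T_3(r)$ is minimizing for $r\in[\frac32r_3^-L_4,r_3^+L_3]$. If moreover $n=4$, then Conjecture \ref{conj} holds in full.
\end{theorem}

Both theorems use the three-dimensional solution. The constant $\beta_0$ is not effective.

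\subsection{Higher-dimensional boxes}

The next two results are explicit, and do not depend on \cite{OAI,DLL}.

\begin{theorem}\label{thm:all}
Assume that $L_{i+1}\le L_i/3$ for all $i\ge2$. If $3\le n\le8$, then Conjecture \ref{conj} holds in full. If $n\ge9$, then $T_k$ is minimizing on all of $J_k$ for every $k\le7$.
\end{theorem}

\begin{theorem}\label{thm:planes}
Let $n\ge3$ be arbitrary and assume only that $L_3\le L_2/2$. Then $T_1(r)$ is minimizing for all $r\in J_1$, and $T_2(r)$ is minimizing for all $r\in[\frac23L_3,\frac2\pi L_2]$.
\end{theorem}

For $[0,1]^2\times[0,\beta]^{n-2}$ with $\beta\le\frac12$, this determines the profile at all relative volumes in $[\frac\pi9\beta^2,\frac12]$.

We have not proved Conjecture \ref{conj} for all boxes. In particular, the transitions at $\frac{4\pi}{81}$ and $\frac1\pi$ in $[0,1]^4$ remain open. We do not discuss uniqueness.

\medskip
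Section \ref{sec:prod} develops the general tools. Theorem \ref{thm:four} is proved in Section \ref{sec:four}, with two numerical estimates left to the Appendix. The other theorems are proved in Section \ref{sec:short}.

\section{Isoperimetry on products}\label{sec:prod}

\subsection{Known results}

We refer to \cite[Section 2]{Mi} for the following standard facts. Minimizers exist. Compression in each coordinate turns a set into a downward monotone one; it preserves volume and inclusions, and does not increase perimeter. For $n\le7$, a minimizer reflects to a minimizer in the torus, whose boundary is analytic and has constant mean curvature lying between the one-sided derivatives of $\I_Q$.

The function $\I_Q^{n/(n-1)}$ is concave \cite{Ku,BR}. Hence so is $\I_Q$, and
\begin{equation}\label{eq:conc}
\I_Q(tv)\ge t^{1-1/n}\I_Q(v),\qquad t\in[0,1].
\end{equation}
In particular, if a ball $T_n(r)$ is minimizing, then so are all smaller ones.

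If $F\subset Y\times[0,1]$ has sections $F_t$ of volume $v(t)$, then
\begin{equation}\label{eq:slice}
P(F)\ge\int_0^1\sqrt{P(F_t)^2+v'(t)^2}\,dt .
\end{equation}
Here and below the singular part of a derivative is included in the integral. The same holds for weighted products. We will combine this with the elementary inequality
\begin{equation}\label{eq:cal}
\sqrt{p^2+w^2}\ge\ell+|w|\sqrt{1-\ell^2/p^2},\qquad 0\le\ell\le p .
\end{equation}

\begin{theorem}[Pedrosa--Ritor\'e \cite{PR}]\label{thm:PR}
Let $2\le k\le7$.
\begin{enumerate}
\item The profile of $\R_+^k\times[0,1]$ is $\min(B_k,B_{k+1})$.
\item Let $\ell(v)=\lambda v+c$ with $\lambda>0$ fixed. As long as $\ell$ is a secant of $B_k$, the half-period $\int_{\{\ell<B_k\}}\frac{dv}{B_k\sqrt{(B_k/\ell)^2-1}}$ of the corresponding unduloid increases with $c>0$.
\end{enumerate}
\end{theorem}

The second assertion is the computation by which unduloids are shown to be unstable in \cite[Proposition 3.2]{PR}; see \cite[Section 3.1]{Mi} for this formulation.

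\begin{theorem}[\cite{OAI}, {\cite[Theorems 1.1 and 1.2]{DLL}}]\label{thm:3D}
On $[0,\frac12]$ the profile of $[0,1]^3$ is $\min(B_1,B_2,B_3)$, and up to isometries the only minimizers are the corresponding tubes. Moreover \cite{DLL}, for each $v$ there is $c_v>0$ so that every $F$ of volume $v$ satisfies
\[
P(F)\ge\I_{[0,1]^3}(v)+c_v\min_T|F\triangle T|^2,
\]
where $T$ runs over the minimizers of volume $v$.
\end{theorem}

\subsection{Changing the side lengths}

\begin{lemma}\label{lem:transfer}
A minimizing tube $T_k(r)$ remains minimizing if any of the first $k$ sides is lengthened, or if any of the other sides is shortened.
\end{lemma}

\begin{proof}
Stretching one coordinate by a factor $t\ge1$ multiplies volume by $t$ and perimeter by at most $t$. This gives the second claim, as in \cite[Lemma 2.33]{Mi}.

For the first, let $\I_L$ denote the profile of $[0,L]\times Y$. It suffices to show that $\I_S(V)\le\I_L(V)$ when $S<L$ and $V< S|Y|$. Let $E\subset[0,L]\times Y$ be a monotone minimizer of volume $V$. Its part in $\{x_1>S\}$ has volume $W\le V(L-S)/L$. Stretching this part to length $L$ and using the concavity of $\I_L$, we see that its perimeter is at least $W\I_L(V)/V$. Consequently
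\[
\frac{\I_S(V)}V\le\frac{\I_S(V-W)}{V-W}\le\frac{\I_L(V)}V .\qedhere
\]
\end{proof}

\subsection{Gaussian arcs}

Fix $\beta>0$, put $K:=\sqrt{2\pi}/\beta$, and let $\gamma_K$ be the centered Gaussian measure on $\R$ of variance $K^{-2}$. Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function. We extend $\I_\gamma=\varphi\circ\Phi^{-1}$ by zero outside $[0,1]$. An \emph{arc} is a function
\[
\Gamma(v)=K\delta\,\I_\gamma\big((v-v_0)/\delta\big),\qquad v_0\in\R,\ \delta>0 .
\]
Such functions also serve as barriers in \cite[Section 6]{Mi}.

On its support an arc satisfies $\Gamma\Gamma''=-K^2$, so $\Gamma\exp(\Gamma'^2/2K^2)$ is constant. Given $V$ and $A>0$, exactly one arc $\Gamma_\lambda$ passes through $(V,A)$ with slope $\lambda$. Its maximum is $Ae^{\lambda^2/2K^2}$, and the length of its support is $\beta$ times this maximum. If $\lambda\ge0$, then on the support
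\begin{equation}\label{eq:parab}
\Gamma_\lambda(V+\Delta)\le A+\lambda\Delta-\frac{\kappa}{2A}\Delta^2,\qquad
\kappa=\begin{cases}K^2&\Delta\le0,\\K^2e^{-\lambda^2/2K^2}&\Delta\ge0.\end{cases}
\end{equation}
The difference $D$ of two arcs solves $D''=K^2D/(\Gamma_\lambda\Gamma_{\lambda'})$ where both are positive. Therefore
\begin{equation}\label{eq:order}
\Gamma_\lambda(v)\text{ is non-decreasing in $\lambda$ if $v\ge V$, and non-increasing if $v\le V$.}
\end{equation}

\begin{lemma}\label{lem:tangent}
Let $2\le k\le7$ and $r\ge\frac32r_k^-\beta$. The arc tangent to $B_k$ at the volume $2^{-k}\omega_kr^k$ lies below $B_k$ on $\R_+$.
\end{lemma}

\begin{proof}
Write the slope $(k-1)/r$ as $K\zeta$. The condition $v_0\ge0$ reads $\zeta\Phi(-\zeta)/\varphi(\zeta)\le1-\frac1k$, and its left-hand side increases with $\zeta$. We have the following upper bounds:
\[
\begin{array}{c|cccccc}
k&2&3&4&5&6&7\\\hline
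\zeta&0.6&1&1.3&1.6&1.8&2\\
\zeta\Phi(-\zeta)/\varphi(\zeta)&0.494&0.656&0.735&0.791&0.820&0.843
\end{array}
\]
So $v_0\ge0$, and also $\zeta^2\le k-1$.

Let $p=k/(k-1)$. The function $\Gamma^p$ is concave on the interval where $\Gamma'^2\le(k-1)K^2$, which contains the point of tangency. There it lies below its tangent, the linear function $B_k^p$. On the two remaining parts of the support, $\Gamma^p$ is convex and vanishes at the outer endpoint, so it again lies below $B_k^p$.
\end{proof}

\begin{lemma}\label{lem:Bobkov}
For every arc $\Gamma$ and every bounded monotone $u:\R\to\R$,
\[
\int\sqrt{\Gamma(u)^2+u'^2}\,d\gamma_K\ge\Gamma\Big(\int u\,d\gamma_K\Big).
\]
\end{lemma}

\begin{proof}
By scaling and approximation, we may assume that $K=1$, $\Gamma=\I_\gamma$, $u$ is smooth, and its mean $\bar u$ lies in $(0,1)$. Let $g$ be the truncation of $u$ to $[0,1]$; its mean $\bar g$ also lies in $(0,1)$. By Bobkov's inequality \cite{Bo} for $g$, the left-hand side is at least
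\[
\I_\gamma(\bar g)+\int_{\{u>1\}\cup\{u<0\}}|u'|\,d\gamma_1 .
\]
For $t>1$, the set $\{u>t\}$ has measure $p_t\le\bar g$, so by concavity its perimeter is at least $\I_\gamma(p_t)\ge\I_\gamma'(\bar g)p_t$. The sets $\{u<t\}$ with $t<0$ are treated symmetrically. By the co-area formula, the last integral is at least $\I_\gamma'(\bar g)(\bar u-\bar g)\ge\I_\gamma(\bar u)-\I_\gamma(\bar g)$.
\end{proof}

\subsection{Chains}

Let $X$ be a box. A \emph{chain} is a family of Borel subsets of $X$ which is totally ordered by inclusion. It \emph{lies above} $\Gamma$ if $P(F)\ge\Gamma(|F|)$ for each of its members. This needs checking only on the support of $\Gamma$.

\begin{definition}
A volume $V$ is $\beta$-admissible in $X$ if every chain lies above some arc through $(V,\I_X(V))$.
\end{definition}

Suppose that we can assign to each $F\subset X$ a slope $\lambda(F)$, in a bounded interval, so that
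\begin{equation}\label{eq:slope}
F\subset F'\ \Rightarrow\ \lambda(F)\le\lambda(F'),\qquad\text{and}\qquad P(F)\ge\Gamma_{\lambda(F)}(|F|).
\end{equation}
Suppose also that some set of volume $V$ has perimeter $A$. Then $\I_X(V)=A$ and $V$ is $\beta$-admissible. Indeed, given a chain, choose $\lambda$ separating the slopes of its members of volume less than $V$ from the slopes of those of volume greater than $V$, and apply (\ref{eq:order}).

\begin{proposition}\label{prop:chain}
Let $M$ be a box of any dimension with sides at most $\beta$, and let $V_*$ be $\beta$-admissible in $X$. Let $F$ be minimizing in $X$, with volume $V$. Then $F\times M$ is minimizing in $X\times M$ in each of the following cases:
\begin{enumerate}
\item $V=V_*$.
\item Some arc $\Gamma$ through $(V,\I_X(V))$ lies below $\I_X$ on whichever of $[0,V_*]$ and $[V_*,|X|]$ contains $V$.
\end{enumerate}
\end{proposition}

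\begin{proof}
Normalize the measure on $M$ to have mass one. It is a $1$-Lipschitz image of a power of $\gamma_K$, so its profile is at least $K\I_\gamma$ \cite{BM}. Given $E\subset X\times M$ of volume $V$, replace its fiber over each point of $X$ by the left half-line of the same $\gamma_K$-measure. By the symmetrization principle of Barthe \cite{Ba} and Ros \cite{Ro}, the perimeter does not increase.

The sections of the new set over the points of $\R$ form a chain. By (\ref{eq:slice}) and Lemma \ref{lem:Bobkov}, $P(E)\ge\tilde\Gamma(V)$ for every arc $\tilde\Gamma$ above which this chain lies. Admissibility provides such an arc $\Gamma_*$ through $(V_*,\I_X(V_*))$, which proves the first case.

In the second case we are done if $\Gamma_*(V)\ge\Gamma(V)$. Otherwise, since $\Gamma_*(V_*)\ge\Gamma(V_*)$, the two arcs meet between $V$ and $V_*$. Beyond the meeting point, either $\Gamma$ vanishes or (\ref{eq:order}) gives $\Gamma\le\Gamma_*$. So the chain lies above $\Gamma$ on both sides of $V_*$, and $P(E)\ge\Gamma(V)=\I_X(V)$.
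\end{proof}

\section{Four-dimensional cube}\label{sec:four}

\begin{proposition}\label{prop:cube}
$\I_{[0,1]^4}(\tau)=A_*$, where $A_*:=B_3(\tau)=B_4(\tau)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:four}]
By the proposition, $T_4(r_4^+s)$ and $T_3(r_3^-s)$ are minimizing in the cube of side $s$. Apply Lemma \ref{lem:transfer} to the former for $s\le L_4$, and to the latter for $s\in[L_4,L_3]$.
\end{proof}

We turn to the proposition. Let $E$ be a downward monotone minimizer of volume $\tau$, with boundary $\Sigma$ and outer normal $\nu$. \emph{In this section, the volumes of $E$ and of its sections are divided by $\tau$, and their perimeter measures by $A_*$.} Put
\[
h:=\frac{A_*}{\tau}=\frac{16\pi}9,\qquad\varkappa:=\frac{32\pi}{81}.
\]
By Theorem \ref{thm:3D}, the profile of $[0,1]^3$ becomes a concave function $j$ with
\[
j(x)=\min\big(x^{2/3},\sqrt{\varkappa x}\big)\quad\text{on }[0,3.9],
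\]
which is non-decreasing on $[0,6]$. Assume, for a contradiction, that the area $A$ of $\Sigma$ is less than $1$.

\subsection{Fluxes}

Fix a coordinate $i$ and write $\nu_i=\cos\theta$, with $\theta\in[0,\frac\pi2]$. Let $x(t)$ and $p(t)$ be the volume and perimeter of the section of $E$ at height $t$, and let $\Sigma_t$ be the section of $\Sigma$. Then $x$ is non-increasing with mean $1$. Set $a_i:=x(0)$ and $b_i:=x(1)$.

Since $A_*<1$, no component of $\Sigma$ is a coordinate hyperplane. By analyticity, $\{\theta=0\}$ has zero area. The co-area formula then shows that $x$ is absolutely continuous, with
\begin{equation}\label{eq:speed}
-x'(t)=h\int_{\Sigma_t}\cot\theta .
\end{equation}
The divergence theorem for the field $e_i$, applied on $\Sigma$ and on $E$ between two regular levels, gives
\[
\int_{\Sigma_t}\sin\theta=\ell_i(x(t)),\qquad\ell_i(x):=\sigma x+c_i .
\]
Here $c_i$ is a constant and $h\sigma$ is the mean curvature, so $\sigma\le\frac34$ by (\ref{eq:conc}). In particular $p\ge\max(j(x),\ell_i(x))$.

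As $\Sigma$ meets the faces perpendicularly, $p=\ell_i(x)$ at $t=0$ and $t=1$. Thus
\begin{equation}\label{eq:ends}
\ell_i(a_i)\ge j(a_i),\qquad\ell_i(b_i)\ge j(b_i),\qquad\text{and so}\quad c_i\ge b_i/4\ge0 .
\end{equation}
Conversely, if $b_i=0$ then $\Sigma$ misses the face $t=1$, and $c_i=0$.

Let $m_i:=\int_\Sigma\nu_i^2$. Integrating in $t$, and then summing over $i$, we obtain
\[
A-m_i=\ell_i(1),\qquad 3A=4\sigma+\sum_ic_i .
\]
From now on, $i$ is the coordinate with the \emph{second largest} $c_i$, and we drop it from the notation. Then $m$ is the second smallest of four numbers with sum $A$. Hence
\begin{equation}\label{eq:basic}
m\le\tfrac13,\qquad m<1-\ell(1),\qquad\ell(2)\le\tfrac32 .
\end{equation}
If $c=0$, then three of the $b_i$ vanish. In that case $E$ has the same perimeter when viewed in $\R_+^3\times[0,1]$, which contradicts Theorem \ref{thm:PR}. So $b>0$.

By (\ref{eq:basic}), the interval $\{j>\ell\}$ contains $[1,2]$. By (\ref{eq:ends}), it is contained in $(b,a)$. Denote its left endpoint by $u_0^3$, where $u_0\in(0,1)$. We exclude $u_0\ge0.36$ and $u_0\le0.36$ in turn.

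\subsection{Thick necks}

Assume that $u_0\ge0.36$. By (\ref{eq:speed}) and Cauchy--Schwarz,
\[
a-b=h\int_\Sigma\nu_i\le h/\sqrt3<3.225 .
\]
We claim that $\ell(2)\ge1.25$. Otherwise,
\[
\ell(u_0^3+3.225)\le1.25+\frac{(1.25-u_0^2)(u_0^3+1.225)}{2-u_0^3}\le2.01<j(3.27).
\]
The middle inequality is equivalent to $u_0^2(u_0^3-2.01u_0+1.225)\ge0.01125$, and it holds because the bracket is at least $0.12$. It would follow that $a>u_0^3+3.225\ge b+3.225$, which proves the claim.

The area of $\Sigma$ per unit height is at least $\sqrt{p^2+(x'/h)^2}$, and the contribution of $\sin^2\theta$ to it is $\ell(x)$. By (\ref{eq:cal}) and (\ref{eq:basic}),
\[
h(1-\ell(1))>hm\ge\int_{\{j>\ell\}}\sqrt{1-\ell^2/j^2}\,dx .
\]
This contradicts Lemma \ref{lem:A1}.

\subsection{Thin necks}

Assume that $u_0\le0.36$. We will show that $x(t)$ grows so quickly, as $t$ decreases from $1$, that its mean exceeds $1$.

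The quotient $\cot\theta/(1-\sin\theta)$ is smallest when $\sin\theta=(\sqrt5-1)/2$, and there it exceeds $3.33$. So (\ref{eq:speed}) gives
\begin{equation}\label{eq:fast}
-x'\ge3.33\,h\,(p-\ell(x))\ge18.5\,(j(x)-\ell(x))_+ .
\end{equation}

\emph{Step 1: the range $x\le x_1:=(1.5u_0)^3$.} Let $x(1-d)=x_1$. Denote by $W\le0.16$ and $A'$ the volume of $E$ and the area of $\Sigma$ in $\{t>1-d\}$. Removing this part of $E$ creates new boundary of area $x_1/h$. By minimality and (\ref{eq:conc}),
\[
A'\le x_1/h+A\big(1-(1-W)^{3/4}\big)\le x_1/h+0.77\,W .
\]
The line $\tilde\ell(x):=u_0^2+0.77(x-u_0^3)$ lies below $\ell$ on $[0,u_0^3]$, and below $j$ on $[u_0^3,x_1]$. Hence (\ref{eq:cal}) gives
\[
A'\ge\tilde\ell(0)\,d+0.77\,W+\frac1h\int_{u_0^3}^{x_1}\sqrt{1-\tilde\ell^2/j^2}\,dx .
\]
At $x=(su_0)^3$ we have $\tilde\ell/j\le(1+0.2772(s^3-1))/s^2$, which decreases on $[1,1.5]$. The integrand therefore exceeds $0.43$, $0.55$ and $0.61$ for $s\ge1.1$, $1.2$ and $1.3$ respectively, and the integral is at least $1.147u_0^3$. Comparing the two bounds on $A'$,
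\[
d\le\frac{(3.375-1.147)\,u_0^3}{h\,\tilde\ell(0)}\le\frac{0.4\,u_0}{1-0.77u_0}.
\]

\emph{Step 2: the range $x=u^3$ with $1.5u_0\le u\le0.54$.} Since $\sigma\le\frac34$,
\[
\ell/j\le\tfrac34u+u_0^2(1-\tfrac34u_0)/u^2\le\tfrac49+\tfrac{19}{24}u_0 .
\]
To see the second inequality, note that the middle term is convex in $u$ and that equality holds at $u=1.5u_0$. At $u=0.54$ the middle term is convex in $u_0\in[0,0.36]$, and the inequality holds at both ends.

By (\ref{eq:fast}), $-u'\ge\frac{18.5}3\cdot\frac59(1-1.425u_0)$. Together with Step 1, this shows that $\{t\,;\,x(t)\le0.54^3\}$ has length at most
\[
\frac{0.4\,u_0}{1-0.77u_0}+\frac{0.44\,(0.36-u_0)}{1-1.425u_0}\le0.205 .
\]
After clearing denominators, the last bound follows from $0.456u_0^2-0.289u_0+0.0466>0$, which holds for all $u_0$.

\emph{Step 3: the remaining range.} Let $\ell_*$ be the line through $(0.36^3,0.36^2)$ and $(2,1.5)$. For $x\ge0.36^3$ we have $\ell\le\bar\ell:=\max(\ell_*,\frac34x)$. By Step 2, (\ref{eq:fast}) and Lemma \ref{lem:A2},
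\begin{align*}
1.2=\int_0^1(2.2-x(t))\,dt&\le2.2\cdot0.205+\frac1{18.5}\int_{0.54^3}^{2.2}\frac{2.2-x}{j(x)-\bar\ell(x)}\,dx\\
&\le0.451+\frac{13.8}{18.5}<1.2 .
\end{align*}
This contradiction completes the proof of Proposition \ref{prop:cube}. \qed

\section{Boxes with short sides}\label{sec:short}

\subsection{From cylinders to planes}

\begin{proposition}\label{prop:square}
The volume $1/\pi$ is $\frac12$-admissible in $[0,1]^2$.
\end{proposition}

\begin{proof}
Here $V=1/\pi$, $A=1$ and $K^2=8\pi$. By compression, it suffices to verify (\ref{eq:slope}) for downward monotone $F$. Let $H$ be the smaller of the height and the width of $F$, and let $\eta$ be the truncation of $H-\frac1\pi$ to $[0,\frac1\pi]$. Set
\[
\lambda=\lambda(F):=\tfrac{\pi^2}2\eta\in[0,\tfrac\pi2],
\]
which is monotone under inclusion. After exchanging the coordinates if necessary, $F$ is the subgraph of a non-increasing function $f$ with $f(0+)=H$, and has width $w\ge H$. Write $v=|F|=V+\Delta$.

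\emph{Case $H=w=1$.} The complement of $F$ has zero trace on the two sides through the origin, so $P(F)\ge\sqrt{\pi(1-v)}$. This suffices, because $\Gamma_\lambda\le1.051$ and $\Gamma_\lambda$ vanishes for $v\ge0.646$.

\emph{Case $H<w=1$.} Now $P(F)=\int_0^1\sqrt{1+f'^2}\ge1$, which suffices if $\Delta\le0$. Let $\Delta>0$. Then $H>\frac1\pi$, so
\[
\int_0^1(1-t)|f'|\,dt=H-v\ge\eta-\Delta .
\]
Apply $\sqrt{1+f'^2}\ge\sqrt{1-q^2}+q|f'|$ with $q=2\eta(1-t)$. For $\alpha\in[0,1]$, concavity in $\alpha^2$ gives $\int_0^1\sqrt{1-\alpha^2t^2}\,dt\ge1-(1-\frac\pi4)\alpha^2$. We obtain $P(F)\ge1+1.14\eta^2-2\eta\Delta$. By (\ref{eq:parab}), on the support of $\Gamma_\lambda$,
\[
P(F)-\Gamma_\lambda(v)\ge1.14\eta^2-(2+\tfrac{\pi^2}2)\eta\Delta+11.9\Delta^2\ge0 .
\]

\emph{Case $w<1$.} Now $f$ descends from $H$ to $0$, and (\ref{eq:cal}) with $p=1$ and $\ell=f/H$ gives
\[
P(F)\ge v/H+\pi H/4\ge B_2(v).
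\]
By Lemma \ref{lem:tangent}, $B_2\ge\Gamma_{\pi/2}$. This suffices if $\Delta\ge0$ or $H\ge\frac2\pi$, so let $\Delta<0$.

If $s:=\pi H/2\in[\frac12,1]$, then $P(F)\ge1+\frac{(1-s)^2}{2s}+\frac\Delta H$. By (\ref{eq:parab}), it is enough that
\[
\frac{(1-s)^2}{2s}\ge\frac{(1/H-\lambda)^2}{16\pi}=\frac{\pi(1-s)^2(1+2s)^2}{64s^2}.
\]
This reduces to $\pi(1+2s)^2\le32s$, which holds at $s=\frac12$ and $s=1$, and hence in between.

If $H\le\frac1\pi$, then $\lambda=0$, and $v\ge0.068$ on the support of $\Gamma_0$. There,
\[
P(F)\ge\pi v+0.068\big(\tfrac1H-\pi\big)+\tfrac{\pi H}4\ge\pi v+0.24\ge1-4\pi\Delta^2\ge\Gamma_0(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planes}]
Let $M$ have sides at most $\frac12$. By Propositions \ref{prop:square} and \ref{prop:chain} and Lemma \ref{lem:tangent}, the tubes $T_1(\frac1\pi)$ and $T_2(r)$, $r\in[\frac13,\frac2\pi]$, are minimizing in $[0,1]^2\times M$. Dilate by $s\in[2L_3,L_2]$ and apply Lemma \ref{lem:transfer}. This gives the claim for $T_2$. For $s=L_2$, it also shows that $T_1(L_2/\pi)$ is minimizing. The rest of $J_1$ follows from the concavity and symmetry of $\I_Q$.
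\end{proof}

\subsection{The other transitions}

\begin{proposition}\label{prop:kink}
Let $2\le k\le7$, and let $Y$ be a $k$-dimensional box in which $T_k(2r_k^+)$ is minimizing. Then $T_k(r_k^-)$ and $T_{k+1}(r_{k+1}^+)$ are minimizing in $X=Y\times[0,1]$, and their common volume is $\frac13$-admissible.
\end{proposition}

\begin{proof}
Let $V$ and $A$ be the common volume and perimeter, and note that $K^2=18\pi$. The slopes of $B_{k+1}$ and $B_k$ at $V$ are $\lambda_+:=k/r_{k+1}^+$ and $\lambda_+/R_0$, where $R_0:=k^2/(k^2-1)$. We record the following bounds:
\[
\begin{array}{r|cccccc}
k&2&3&4&5&6&7\\\hline
\lambda_+^2\le&9&17.55&27.13&37.30&47.84&58.62\\
N_k:=\lambda_+^2\frac{3k-1}{(k-1)^2}\le&45&35.1&33.2&32.7&32.6&32.6\\
K^2e^{-\lambda_+^2/2K^2}\ge&52&48&44&40&37&33.6
\end{array}
\]
Given $F\subset X$, let $b\le a$ be the essential infimum and supremum of the volumes of its sections $F_t\subset Y$. Write $a=2^{-k}\omega_k(\rho\,r_{k+1}^+)^k$. Let $\mu$ be the truncation of $\frac{k-\rho}{k-1}$ to $[1,R_0]$, and set
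\[
\lambda=\lambda(F):=\lambda_+/\mu .
\]
This is monotone under inclusion. It remains to check the second condition of (\ref{eq:slope}) when $v=|F|>0$ lies in the support of $\Gamma_\lambda$. (The empty set is covered by Lemma \ref{lem:tangent}.)

\emph{Step 1: large sections.} By assumption, $\I_Y=B_k$ on $[0,a_0]$, where $a_0:=(2r_k^+/r_k^-)^kV$. On the support of $\Gamma_\lambda$ we have
\[
\Gamma_\lambda(v)+v\le V+\tfrac43Ae^{\lambda_+^2/2K^2}.
\]
The right-hand side is less than $8V$, $10V$ and $21V$ for $k=2$, $k=3$ and $k\ge4$ respectively, while $a_0$ exceeds $8V$, $15V$ and $29V$. So if $a>a_0$, then $P(F)\ge a-b\ge a_0-v\ge\Gamma_\lambda(v)$. Assume from now on that $a\le a_0$.

\emph{Step 2: a combination of two tangents.} Let $\ell(w)=\Lambda w+c$ be the chord of $B_k$ over $[b,a]$, or the tangent if $a=b$. By (\ref{eq:slice}) and (\ref{eq:cal}),
\[
P(F)\ge\Lambda v+c+G(c),\qquad G(c):=\int_{\{\ell<B_k\}}\sqrt{1-\ell^2/B_k^2}\,dw .
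\]
Let $\Lambda w+c_k$ and $\Lambda w+c_{k+1}$ be the tangents of slope $\Lambda$ to $B_k$ and $B_{k+1}$, and write $c=zc_k$ with $z\in[0,1]$. Clearly $G(c_k)=0$. Also $G(0)=c_{k+1}$, because (\ref{eq:cal}) is an equality along the sphere of mean curvature $\Lambda$. Since $-G'$ is the half-period of Theorem \ref{thm:PR}, $G$ is concave. Therefore
\begin{equation}\label{eq:two}
P(F)\ge z(\Lambda v+c_k)+(1-z)(\Lambda v+c_{k+1})=A(1+\mathcal M)+\Lambda(v-V).
\end{equation}
Here, with $R:=\lambda_+/\Lambda$,
\[
\mathcal M=z\,g_{k-1}(R/R_0)+(1-z)\,g_k(R),\qquad g_l(y):=\frac{l/y+y^l}{l+1}-1\ge0 .
\]
Taylor's formula for $yg_l(y)$, together with Bernoulli's inequality, gives
\begin{equation}\label{eq:g}
g_l(y)\ge f\,\frac{l(y-1)^2}{2y},\qquad f=\begin{cases}1&y\ge1,\\1-\frac{l-1}{3(l+1)}&y\ge\frac l{l+1}.\end{cases}
\end{equation}

\emph{Step 3: comparing $\Lambda$ with $\lambda$.} The equation $\ell(a)=B_k(a)$ means that, for some $\vartheta\in[0,1]$,
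\[
\rho=R\,\frac{k-1+\vartheta}k,\qquad z=\Big(1+\frac\vartheta{k-1}\Big)^{k-1}(1-\vartheta).
\]
Thus $z\ge(1-\vartheta)^2$. Since $-\frac{dz}{d\vartheta}\ge\frac{k\vartheta}{k-1}$, we also have $1-z\ge\frac{k\vartheta^2}{2(k-1)}$. Moreover,
\begin{equation}\label{eq:id}
R-\frac{k-\rho}{k-1}=(1-\vartheta)\,\frac{k+1}k\,(R-R_0)+\vartheta\,\frac k{k-1}\,(R-1).
\end{equation}
Note that $\rho>1$ implies $R>1$, and $\rho<\frac k{k+1}$ implies $R<R_0$. So $R-\mu$ lies between $0$ and the left-hand side of (\ref{eq:id}).

Suppose that (\ref{eq:g}) holds, with a common $f$, for those terms on the right of (\ref{eq:id}) which have the sign of $R-\mu$. Then Cauchy--Schwarz gives
\[
(R-\mu)^2\le\frac{2R\mathcal M}f\Big(\frac{k+1}{(k-1)^2}+\frac2{k-1}\Big),\qquad\text{that is,}\qquad(\Lambda-\lambda)^2\le\frac{2N_k\mathcal M}{fR\mu^2}.
\]
Compare (\ref{eq:two}) with (\ref{eq:parab}). There is nothing to prove if $(\Lambda-\lambda)(v-V)\ge0$. Otherwise it is enough that $(\Lambda-\lambda)^2\le2\kappa\mathcal M$, and so it is enough that $N_k\le\kappa fR\mu^2$.

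If $v>V$ and $R>\mu$, we may take $f=1$, and $R\mu^2\ge1$. The last two rows of the table then give the claim.

If $v<V$ and $\frac k{k+1}\le R<\mu$, then $\kappa=18\pi$. Since $R\ge\rho$ and $\rho(k-\rho)^2$ is log-concave, we have $R\mu^2\ge\min(1,\frac k{k+1}R_0^2)$. For $k=2$ this gives $fR\mu^2\ge\frac89$, and for $3\le k\le7$ it gives $fR\mu^2\ge\frac34\cdot0.9$. Both bounds suffice.

\emph{Step 4: the remaining case $v<V$ and $R<\frac k{k+1}$.} Here $\mu=R_0$ and $\Lambda>A/V$. We show that both tangents in (\ref{eq:two}) lie above $\Gamma_\lambda$ at $v$. For the tangent to $B_k$, this is Lemma \ref{lem:tangent}.

For the other, let $\delta=1-v/V$ and $q=\frac k{k+1}$. If $\delta\le q$, compare the tangent with $B_{k+1}$ at the volume $V(1-\delta/q)$. Using $(1-y)^q\ge1-qy-(1-q)y^2$ on $[0,1]$, we find
\[
\frac{\Lambda v+c_{k+1}}A\ge\Big(1-\frac\delta q\Big)^q+\frac\delta k\ge1-\frac{k-1}k\,\delta-\frac{k+1}{k^2}\,\delta^2 .
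\]
If $\delta\ge q$, the same bound follows from $\Lambda v/A\ge1-\delta$. This bound dominates $\Gamma_\lambda(v)/A$ by (\ref{eq:parab}), because $2\lambda_+^2(k+1)^3/k^4<31<K^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $X_k:=\prod_{i\le k}[0,L_i]$. The ball $T_2(r_2^+L_2)$ is minimizing in $X_2$. Assume inductively that $T_k(r_k^+L_k)$ is minimizing in $X_k$, where $2\le k\le\min(7,n-1)$.

For $s\in[L_{k+1},L_k/2]$, Proposition \ref{prop:kink} applies to $Y=s^{-1}X_k$. As $L_{k+2}\le s/3$, Proposition \ref{prop:chain} shows that $T_k(r_k^-s)$ is minimizing in $X_k\times[0,s]\times\prod_{i\ge k+2}[0,L_i]$. By Lemma \ref{lem:transfer},
\[
T_k(r)\text{ is minimizing in $Q$ for }r\in[r_k^-L_{k+1},\tfrac12r_k^-L_k].
\]
Now take $s=L_{k+1}$. Then $T_{k+1}(r_{k+1}^+L_{k+1})$ is minimizing in $X_{k+1}$, which continues the induction. By (\ref{eq:conc}), so are all smaller balls; this covers $J_n$ when $k+1=n$. If $k+1\le7$, then Lemma \ref{lem:tangent} and the second case of Proposition \ref{prop:chain} show that
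\[
T_{k+1}(r)\text{ is minimizing in $Q$ for }r\in[\tfrac12r_{k+1}^-L_{k+1},r_{k+1}^+L_{k+1}].
\]
Finally, Theorem \ref{thm:planes} covers $J_1$ and the rest of $J_2$, since $\frac23L_3\le\frac12r_2^-L_2$.
\end{proof}

\subsection{Three long sides}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
Let $X=[0,1]^3$, $V\in\{\frac{4\pi}{81},\frac1\pi\}$ and $A=\I_X(V)$. We first show that $V$ is $\beta$-admissible for small $\beta$. The slopes of the two adjacent branches lie in $[0,3]$. The supports of the arcs $\Gamma_\lambda$ with these slopes shrink to $V$ as $\beta\to0$. So we need only consider sets $F$ for which $\Delta:=|F|-V$ is small and $P(F)\le A+3|\Delta|$.

By compactness and Theorem \ref{thm:3D}, such a set is $L^1$-close to one of the finitely many minimizers $T$ of volume $V$. Within a chain, all such sets are close to the same $T$. We may assume that $T=T_k(r)$. By (\ref{eq:parab}), it suffices to prove that
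\begin{equation}\label{eq:local}
P(F)\ge A+\lambda_T\Delta-C\Delta^2,\qquad\lambda_T:=\frac{(k-1)A}{kV},
\end{equation}
where $C$ denotes absolute constants.

Let $\alpha:=|F\triangle T|\ge|\Delta|$ and $x':=(x_1,\dots,x_k,0)$. Choose a smooth field $Z$, tangent to the faces, which equals $x'$ on a neighborhood $U$ of $T$. Choose a second smooth field $N=\psi(|x'|)x'/|x'|$, tangent to the faces and supported in $U$, with $0\le\psi\le1$ and $\psi(r)=1$. Since $\int_T\operatorname{div}N=A$,
\[
0\le\int_{\partial^*F}(1-N\cdot\nu)=P(F)-A+O(\alpha).
\]
Hence both this integral and $|P(F)-A|$ are $O(\alpha)$. The tangential divergence of $Z$ on $\partial^*F$ differs from $k-1$ by at most $C(1-N\cdot\nu)$. The flow $F^t$ of $F$ along $Z$ therefore satisfies
\begin{align*}
P(F^t)&=P(F)+t\big((k-1)A+O(\alpha)\big)+O(t^2),\\
|F^t|&=|F|+t\big(kV+O(\alpha)\big)+O(t^2).
\end{align*}
Choose $t=O(\Delta)$ with $|F^t|=V$. Then $P(F^t)=P(F)-\lambda_T\Delta+O(\alpha|\Delta|)$. On the other hand, Theorem \ref{thm:3D} gives $P(F^t)\ge A+c_V(\alpha-C|\Delta|)_+^2$. These two estimates imply (\ref{eq:local}).

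Now fix a small $\beta_0\le\frac23$, and let $M$ have sides at most $\beta_0$. We apply Proposition \ref{prop:chain} with the arcs of Lemma \ref{lem:tangent}, taking for $V_*$ the nearer of the two admissible volumes. If $\beta_0$ is small enough, the support of the arc does not reach the other one. Thus the following tubes are minimizing in $X\times M$:
\[
T_1(\tfrac1\pi),\qquad T_2(r)\text{ for }r\in[\tfrac49,\tfrac2\pi],\qquad T_3(r)\text{ for }r\in[\tfrac32r_3^-\beta_0,\tfrac23].
\]
Dilate these by $s=L_2$, by $s\in[L_3,L_2]$ and by $s\in[L_4/\beta_0,L_3]$ respectively, and apply Lemma \ref{lem:transfer}. Concavity and symmetry give the rest of $J_1$. When $n=4$, Theorem \ref{thm:four} covers $J_4$ and the rest of $J_3$.
\end{proof}

\appendix
\section{Appendix}

We use $h$, $\varkappa$, $j$, $\ell_*$ and $\bar\ell$ from Section \ref{sec:four}. Let $\ell_{u,y}$ be the line through $(u^3,u^2)$ and $(2,y)$, and write $\phi_\ell:=\sqrt{1-\ell^2/j^2}$.

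\begin{lemma}\label{lem:A1}
If $\ell=\ell_{u,y}$ with $u\in[0.36,1]$ and $y\in[1.25,1.5]$, then
\[
\int_{\{j>\ell\}}\phi_\ell\,dx>h(1-\ell(1)).
\]
\end{lemma}

\begin{proof}
\emph{The part $x\ge2$.} The slope of $\ell$ is positive and at most $\bar\sigma:=(y-0.36^2)/(2-0.36^3)$. On $[2,3.9]$ we have $(\ell^2/j^2)'\le\bar\sigma^2/\varkappa$, and the resulting linear lower bound for $\phi_\ell^2$ vanishes before $x=3.5$. So this part contributes at least
\[
\Psi(y):=\frac{2\varkappa}{3\bar\sigma^2}\Big(1-\frac{y^2}{2\varkappa}\Big)^{3/2}.
\]
Differentiating twice shows that $\Psi^{2/3}$ is convex, and hence so is $\Psi$. Its tangents at $1.45$ and at $1.4$ give
\begin{equation}\label{eq:tail}
\Psi(y)\ge\begin{cases}0.037+1.4\,(1.5-y)&y\in[1.4,1.5],\\0.188+1.8\,(1.4-y)&y\in[1.25,1.4].\end{cases}
\end{equation}

\emph{The part $x\le2$.} Let $(\xi_1,\dots,\xi_8)=(0.36,0.42,0.5,0.6,0.7,0.8,0.9,1)$ and
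\[
D_i(\ell):=h(1-\ell(1))-\int_{\xi_{i+1}^3}^2\phi_\ell\,dx .
\]
The following table gives upper bounds for $D_i(\ell_{\xi_i,y})$:
\[
\begin{array}{c|ccccccc}
\xi_i&0.36&0.42&0.5&0.6&0.7&0.8&0.9\\\hline
y=1.5&0.029&0.028&0.029&0.019&0.002&-0.030&-0.089\\
y=1.4&0.171&0.163&0.154&0.129&0.091&0.031&-0.076\\
y=1.25&0.427&0.411&0.389&0.341&0.274&0.169&-0.012
\end{array}
\]
Each entry involves at most ten square roots. It is obtained from the trapezoidal rule with nodes $\xi_{i+1}^3,\dots,\xi_8^3,1.1^3,1.2^3,2$, rounding upwards.

The rule underestimates the integral, because $\phi_\ell$ is concave for these lines $\ell=\sigma x+c$. It suffices to check this for each of the two branches of $j$. For $\sqrt{\varkappa x}$, the function $\ell^2/j^2$ is convex. For $x^{2/3}$, put $t=\sigma x/c$, so that $q:=\ell/j=(c\sigma^2)^{1/3}(t+1)t^{-2/3}$. Concavity is then equivalent to
\[
(1-2q^2)(t-2)^2\le18(1-q^2),
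\]
which is clear for $t\le6$. All the lines in the table have $c\sigma^2\ge\frac1{30}$. Hence $q^2\ge\frac13$ for $t\in[6,8]$ and $q^2\ge\frac12$ for $t\ge8$, which covers the other values of $t$.

\emph{Conclusion.} Let $u\in[\xi_i,\xi_{i+1}]$, and let $y$ range over $[1.25,1.4]$ or over $[1.4,1.5]$. The lines $\ell_{u,y}$ then fill a convex quadrilateral in the space of affine functions, and $D_i$ is convex on it. At the vertices with $u=\xi_i$, $D_i$ is bounded by the $i$-th column of the table. At those with $u=\xi_{i+1}$ it is bounded by the next column, or by $0$ if $\xi_{i+1}=1$.

So $D_i(\ell_{u,y})$ is at most the piecewise linear function of $y$ taking the values $0.427$, $0.171$ and $0.029$ at $1.25$, $1.4$ and $1.5$. By (\ref{eq:tail}), this is strictly less than $\Psi(y)$.
\end{proof}

\begin{lemma}\label{lem:A2}
$\displaystyle\int_{0.54^3}^{2.2}\frac{2.2-x}{j(x)-\bar\ell(x)}\,dx\le13.8$.
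\end{lemma}

\begin{proof}
We have $\ell_*(x)=\sigma x+c$ with $\sigma\simeq0.701566$ and $c\simeq0.096868$. For $x=u^3\le\varkappa^3$, the integrand with respect to $du$ is
\[
f(u)=\frac{3(2.2-u^3)}{1-\sigma u-c/u^2}.
\]
It is at most $21.3$ on $[0.54,0.6]$, at most $19.3$ on $[0.6,0.7]$, and at most $18$ on $[0.7,\varkappa]$.

To verify this, note that $f\le C$ means $\psi_C(u):=C(1-\sigma u-c/u^2)+3u^3-6.6\ge0$. The function $\psi_C$ is concave for $u^5\le Cc/3$, in particular for $u\le0.89$, and convex beyond. For the concave parts, use $f(0.54)<21.3$, $f(0.6)<19.3$ and $f(0.7)<18$. On its convex part, including the inflection point, $\psi_{18}$ is positive because $\psi_{18}(1)>0.028$, $-0.15<\psi_{18}'(1)<0$ and $\psi_{18}'(1.1)>0$.

On $[\varkappa^3,2.2]$ the original integrand is at most $2.83$. Since $j-\bar\ell$ is concave on either side of $2$, it suffices to check this at $x=\varkappa^3$, $2$ and $2.2$. The integral is therefore at most $1.278+1.93+9.742+0.816<13.8$.
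\end{proof}

\end{document}
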